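# Sharp Landscape Bounds for Policy Optimization in Finite-Horizon MDPs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Policy gradient methods converge globally when the policy objective satisfies the Polyak-Łojasiewicz-Kurdyka (PŁK) condition. For Markov decision processes (MDPs) with horizon $T$, Chen, Hu, and Zhao derived this condition from a single-period PŁK condition, a sequential decomposition inequality, and a gradient bound. We prove a sharp form of their theorem. Below a critical gradient norm, the objective inherits the single-period constant up to a factor that tends to one, and no gradient bound is involved. The critical norm and the resulting global constant are asymptotically exact. For Hölder versions of the hypotheses, we identify the exact boundary between polynomial and exponential dependence on $T$. For inventory and cash balance models with Markov-modulated demand, we improve the PŁK constant from order $T^{-4}$ to a horizon-free constant, and we establish gradient dominance without strong convexity. In these models, policy gradient methods need $O(T/\epsilon)$ trajectories for strongly convex costs and $O(T^2/\epsilon^2)$ for convex costs. Both rates are minimax optimal.

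## 1. Introduction

Policy gradient methods tune a policy by running a first-order method on its expected cost. This cost is nonconvex even for base-stock policies in the classical inventory model, so global guarantees must come from its landscape. The PŁK condition provides such guarantees. It bounds the suboptimality gap by the squared gradient norm, and its constant determines the convergence rate.

Chen, Hu, and Zhao (2024), hereafter CHZ, gave a general route to this condition for finite-horizon MDPs. They assume a PŁK constant $\mu_Q$ for the expected optimal Q-value functions, a sequential decomposition inequality with constant $M_g$, and a gradient bound $G$. Their main theorem gives the PŁK constant $\mu_Q^3/(eM_g^2G^2T^2)$. In their inventory and cash balance models, this constant has order $T^{-4}$ and requires strongly convex costs. They leave three questions open: whether the dependence on $T$ can be reduced, whether general convex costs can be treated, and whether a square-root decomposition inequality suffices for a polynomial constant.

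We answer all three. The natural hope is a global PŁK constant of order $\mu_Q$, free of the horizon. We show that this fails under the general hypotheses, and we determine what holds instead. We then show that it is true for both operations models.

### 1.1. Highlights of Contributions

- **Optimization.** Let $R$ be the constrained gradient norm and $R_c=\pi\mu_Q/(2M_g\sqrt T)$. Whenever $R<R_c$, the gap is at most $R^2/[2\mu_Q(1-R/R_c)]$ (Theorem 1). This yields a global constant that always exceeds that of CHZ. Explicit MDPs attain both $R_c$ and the global constant asymptotically (Theorem 2).
- **Reinforcement learning.** Suppose the single-period condition has exponent $p$ and the decomposition inequality has exponent $\beta$. A polynomial constant is guaranteed if and only if $p\beta>1$ (Theorem 3). In particular, the square-root inequality does not suffice.
- **Operations.** The inventory and cash balance objectives have PŁK constants $\mu_Q/16$ and $\mu_Q/32$, where $\mu_Q$ is the single-period constant computed by CHZ. For merely convex costs, they are gradient dominated with a horizon-free constant (Theorem 4). Optimal sample complexities follow (Theorem 5).

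### 1.2. Related Literature

**Nonconvex Landscape Conditions.** We use the constrained PŁK condition of Karimi et al. (2016) and the descent analysis of Attouch et al. (2013). Our argument for the operations models exposes a hidden convexity in the expected order and return quantities; see Fatkhullin et al. (2025) for optimization under hidden convexity. Its first step is modeled on the first-order conditions for irreversible investment (Bank and El Karoui 2004, Riedel and Su 2011).

**Global Convergence for Policy Gradient Methods.** Bhandari and Russo (2024) ruled out suboptimal stationary points for a class of finite-horizon MDPs, and CHZ gave a quantitative theory. Bäuerle and Döttling (2026) apply the CHZ framework to heat storage. CHZ also exhibited numerical sequences on which their proof cannot be substantially improved. Our lower bounds refine these sequences and realize them in MDPs, so they apply to every proof. For linear quadratic control, Hambly et al. (2021) give a direct analysis.

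**Data-driven Operations Management.** Gradient methods for base-stock levels appear in Glasserman and Tayur (1995), Kunnumkal and Topaloglu (2008), and Huh and Rusmevichientong (2014). With $N$ trajectories, sample average approximation has error $O(T/\sqrt N)$ in the inventory model (Xie et al. 2024). Han et al. (2026) prove a matching lower bound, and Qin et al. (2026) study related information limits. That statistical rate is therefore known. We show that a gradient iteration on the nonconvex objective attains it.

### 1.3. Organization

Section 2 sets up the problem. Section 3 treats general MDPs, and Section 4 treats the operations models. The appendices contain the omitted proofs.

### 1.4. Notations and Definitions

We write $[T]=\{1,\dots,T\}$ and $a_\pm=\max\{\pm a,0\}$. The normal cone of a convex set $\mathcal X$ at $x$ is $N_{\mathcal X}(x)$. Derivatives are taken relative to the parameter set, and $\nabla_t$ is the gradient in the block $\theta_t$. Statement numbers in CHZ refer to their revised arXiv version.

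## 2. Problem Formulation

Consider an MDP with general state and action spaces, horizon $T$, costs $C_t$, transition kernels $P_t$, and a fixed initial distribution.

### 2.1. Bellman Equation

The optimal value functions satisfy $V^*_{T+1}=0$ and
$$Q_t^*(s,a)=C_t(s,a)+\mathbb E_{s'\sim P_t(\cdot|s,a)}V^*_{t+1}(s'),\qquad V_t^*(s)=\min_aQ_t^*(s,a).$$

### 2.2. Policy Gradient Formulation

The policy in period $t$ is $\pi_t(\cdot|\theta_t)$, with $\theta_t$ in a compact convex set $\Theta_t$. Let $\Theta=\prod_t\Theta_t$, let $l(\theta)$ be the expected total cost, and put $\operatorname{gap}(\theta)=l(\theta)-\min_\Theta l$. As in CHZ, $l$ is differentiable and some $\theta^*\in\Theta$ solves the Bellman equation. With $s_t$ generated by $\pi_\theta$, define
$$\Delta_t(\theta)=\mathbb E\big[Q_t^*(s_t,\pi_t(s_t|\theta_t))-V_t^*(s_t)\big]=l(\theta_{\le t},\theta^*_{>t})-l(\theta_{<t},\theta^*_{\ge t})\ge0.$$
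Telescoping gives the performance difference identity (Kakade and Langford 2002) and its derivative:
$$\operatorname{gap}=\sum_{t}\Delta_t,\qquad \nabla_tl=\nabla_t\Delta_t+\sum_{k>t}\nabla_t\Delta_k.\tag{1}$$

## 3. Landscape Characterization

### 3.1. Definition of PŁK Condition

Define the residuals
$$X_t=\min_{g\in N_{\Theta_t}(\theta_t)}\|\nabla_t\Delta_t+g\|_2,\qquad Y_t=\min_{g\in N_{\Theta_t}(\theta_t)}\|\nabla_tl+g\|_2,\qquad R=\min_{g\in N_\Theta(\theta)}\|\nabla l+g\|_2 .$$
Since $\Theta$ is a product, $R^2=\sum_tY_t^2$.

**Definition 1.** The objective satisfies the *PŁK condition* with constant $\mu_l$ on a subset of $\Theta$ if $\operatorname{gap}\le R^2/(2\mu_l)$ there.

### 3.2. Convergence Rate under PŁK Condition

The following standard estimate turns landscape bounds into rates (see CHZ, Appendix A.3).

**Lemma 1.** *Suppose $\nabla l$ is $\Lambda$-Lipschitz on $\Theta$ and $\|\hat g-\nabla l(\theta)\|_2\le\varepsilon_g$. Then $\theta'=\operatorname{Proj}_\Theta(\theta-\hat g/\Lambda)$ satisfies*
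$$R(\theta')^2\le32\Lambda\big(l(\theta)-l(\theta')\big)+34\varepsilon_g^2 .$$

### 3.3. PŁK Condition in Policy Gradient Formulation

In our notation, the hypotheses of CHZ (Theorem 1) are the following, for all $\theta\in\Theta$ and $t\in[T]$.

- **(C1) PŁK condition of expected optimal Q-value functions:** $\Delta_t\le X_t^2/(2\mu_Q)$.
- **(C2) Sequential decomposition inequality:** $\|\nabla_t\Delta_k\|_2\le M_g\Delta_k$ for $k>t$.
- **(C3) Bounded gradients:** $\|\nabla_tl\|_2\le G$.

Put
$$R_c=\frac{\pi\mu_Q}{2M_g\sqrt T},\qquad\kappa=\frac{M_gGT}{\mu_Q}.$$
The proof in CHZ gives $\mu_l=\mu_Q/(e\max\{1,\kappa^2\})$.

**Theorem 1.** *Assume (C1) and (C2).*

1. *If $R(\theta)<R_c$, then*
$$\operatorname{gap}(\theta)\le\frac{R(\theta)^2}{2\mu_Q\,\big(1-R(\theta)/R_c\big)}.\tag{2}$$
2. *For every $H>0$, the PŁK condition holds on $\{\operatorname{gap}\le H\}$ with constant $\mu_Q\big(1+\sqrt{2\mu_QH}/R_c\big)^{-2}$.*
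3. *If (C3) also holds, then the PŁK condition holds on $\Theta$ with*
$$\mu_l=\frac{\mu_Q}{3/2+\kappa+\kappa^2/\pi^2}.$$

Since $5/2+\pi^{-2}<e$, part 3 improves the CHZ constant for every $\kappa$. Near the optimum, part 2 removes the loss of order $\kappa^2$ altogether. The leading factor $1/(2\mu_Q)$ in (2) is attained by decoupled quadratic costs.

**Table 1.** Comparison with CHZ. Here $\sigma^2$ is the variance of their gradient estimator.

| | CHZ | This paper |
|---|---|---|
| General MDPs, near the optimum | $\mu_Q/(e\max\{1,\kappa^2\})$ | tends to $\mu_Q$ (exact) |
| General MDPs, global, $T\to\infty$ | $\mu_Q/(e\kappa^2)$ | $(1+o(1))\pi^2\mu_Q/\kappa^2$ (exact) |
| Square-root decomposition | open | exponential in $T$ |
| Inventory and cash balance, strongly convex | order $T^{-4}$ | horizon-free |
| Inventory and cash balance, convex | open | horizon-free gradient dominance |
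| Trajectories, strongly convex inventory | $\tilde O(\sigma^2T^{10}/\epsilon)$ | $O(T/\epsilon)$ (optimal) |

**Proof Sketch.** Distance to a set is 1-Lipschitz, so (1) gives
$$X_t\le Y_t+\sum_{k>t}\|\nabla_t\Delta_k\|_2.\tag{3}$$
With (C1) and (C2), this is a Riccati-type recursion for the tail sums of $\Delta_t$. An arctangent potential makes it telescope, which gives the following lemma.

**Lemma 2.** *Let $\Delta_t,Y_t\ge0$, $S_t=\sum_{k=t}^T\Delta_k$, and $R^2=\sum_tY_t^2$. Suppose $\sqrt{2\mu\Delta_t}\le Y_t+MS_{t+1}$ for all $t\in[T]$. If a real number $m>0$ satisfies $\varrho:=2M\sqrt m\,R/(\pi\mu)<1$, then*
$$S_t\le\frac{R^2}{2\mu(1-\varrho)}\qquad\text{for all }t\in[T]\text{ with }t\ge T-m.$$

Part 1 is the case $m=T$, and part 3 follows by optimizing over $m$. Appendix A.2 gives the details.

Theorem 1 also shows that the coupling between periods costs only an additive term in the iteration count.

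**Corollary 1.** *Assume (C1), (C2), and that $\nabla l$ is $\Lambda$-Lipschitz. Starting from a gap $H>\epsilon$, projected gradient descent with stepsize $1/\Lambda$ reaches gap $\epsilon$ within*
$$1+128\Lambda H/R_c^2+(1+32\Lambda/\mu_Q)\log(H/\epsilon)$$
*iterations.*

*Proof.* By (2), $R^2\ge\min\{\mu_Q\operatorname{gap},R_c^2/4\}$. By Lemma 1, each step therefore either lowers the gap by at least $R_c^2/(128\Lambda)$ or divides it by at least $1+\mu_Q/(32\Lambda)$. ∎

### 3.4. Optimality and Weaker Assumptions

**Theorem 2.** *Fix $\mu_Q,M_g,G,H,\epsilon>0$. For all large $T$, each of the following occurs at some $\theta$ in a deterministic MDP with scalar states and actions that satisfies (C1)–(C3).*

1. *$\operatorname{gap}(\theta)\ge H$ and $R(\theta)\le(1+\epsilon)R_c$.*
2. *$\operatorname{gap}(\theta)>0$ and $R(\theta)^2\le2(1+\epsilon)\pi^2\mu_Q\kappa^{-2}\operatorname{gap}(\theta)$.*

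Hence the best global PŁK constant implied by (C1)–(C3) is
$$(1+o(1))\,\frac{\pi^2\mu_Q^3}{M_g^2G^2T^2}\qquad\text{as }T\to\infty.$$

Next, for $p\in[1,2]$, $\beta\in(0,1]$, and $c,M>0$, replace (C1) and (C2) by
$$\Delta_t\le cX_t^p,\qquad\|\nabla_t\Delta_k\|_2\le M\Delta_k^\beta\quad(k>t).\tag{4}$$

**Theorem 3.** *Let $q=p\beta$.*

1. *Suppose $q>1$ and (4) holds. Put $R_0=(2^qMc^\beta T^{(3-q)/2})^{-1/(q-1)}$. If $R\le R_0$, then $\operatorname{gap}\le cT^{1-p/2}(2R)^p$. Under (C3), all of $\Theta$ satisfies*
$$\operatorname{gap}\le c\max\{2^pT^{1-p/2},\,T(G/R_0)^p\}\,R^p .$$
2. *Suppose $q\le1$. Fix $G>0$ and put $K=Mc^\beta(G/2)^{q-1}$. For all large $T$, some MDP satisfying (4) and (C3) has a point with*
$$\operatorname{gap}\ge c(G/2)^p\qquad\text{and}\qquad R=\frac{G}{2K}(1+K)^{2-T}.$$

The pair $(p,\beta)=(2,1/2)$ is the case left open in CHZ (Appendix A.5). The pair $(1,1)$ corresponds to merely convex single-period problems. Polynomial bounds for convex costs therefore require structure beyond (4).

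## 4. Inventory Models and Stochastic Cash Balance Problem

### 4.1. Problem Formulation

Let $(i_t)$ be a Markov chain on a finite set $\mathcal I$. Given the chain, the initial level $x_1$ and the demands $D_1,\dots,D_T$ are independent and integrable, with continuous distribution functions. The law of $D_t$ depends only on $(t,i_t)$, and the law of $x_1$ does not depend on the chain.

Fix an interval $[\underline B,\overline B]$ of length $B>0$. A policy has thresholds $\underline B\le\theta^-_{t,i}\le\theta^+_{t,i}\le\overline B$, and the system evolves by
$$y_t=\pi_t(x_t,i_t):=(x_t\vee\theta^-_{t,i_t})\wedge\theta^+_{t,i_t},\qquad a_t=y_t-x_t,\qquad x_{t+1}=y_t-D_t .$$
With a unit purchase price $c^-$ and a unit refund $c^+\le c^-$, the objective is
$$l(\theta)=\mathbb E\sum_{t}\big[c^-(a_t)_+-c^+(a_t)_-+L_t(y_t|i_t)\big].$$

In the *cash balance problem*, both thresholds are parameters and we set $m=2$. In the *inventory model*, $x_1\le\overline B$, $D_t\ge0$, and $\theta^+_{t,i}=\overline B$ is fixed. No returns occur, so we take $c^+=c^-$ and set $m=1$.

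### 4.2. Nonconvex Landscape

**Assumption 1.** There are $\mu\ge0$ and $\nu,\alpha>0$ such that the following hold for all $t$ and $i$.

1. $L_t(\cdot|i)$ is continuously differentiable and $\mu$-strongly convex on $[\underline B,\overline B]$.
2. $\mathbb P(i_t=i)\ge\nu$.
3. $\mathbb P(x_1\le\underline B)\ge\alpha$ and $\mathbb P(D_t\ge B\mid i_t=i)\ge\alpha$. In the cash balance problem, also $\mathbb P(x_1>\overline B)\ge\alpha$ and $\mathbb P(D_t<-B\mid i_t=i)\ge\alpha$.

Assumptions 4 and 5 of CHZ imply these conditions with $\mu>0$, and their single-period constant is $\mu_Q=\mu\alpha^2\nu$. We also allow $\mu=0$.

Let $H^-_{t,i}=[-\infty,\theta^-_{t,i}]$ and $H^+_{t,i}=(\theta^+_{t,i},\infty]$. We say that threshold $\sigma\in\{-,+\}$ is *hit* in period $t$ if $x_t\in H^\sigma_{t,i_t}$. Starting from $v_{T+1}=0$, define
$$\phi_t(y,i)=L_t'(y|i)+\mathbb E[v_{t+1}(y-D_t,i_{t+1})\mid i_t=i],\qquad v_t(x,i)=\begin{cases}-c^\sigma,&x\in H^\sigma_{t,i},\\ \phi_t(x,i),&\text{otherwise.}\end{cases}$$

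**Proposition 1 (Policy Gradient Expression).** *We have $\partial l/\partial\theta^\sigma_{t,i}=p^\sigma_{t,i}\,r^\sigma_{t,i}$, where*
$$p^\sigma_{t,i}=\mathbb P(i_t=i,\ x_t\in H^\sigma_{t,i}),\qquad r^\sigma_{t,i}=c^\sigma+\phi_t(\theta^\sigma_{t,i},i).$$

This combines Propositions 3 and 4 of CHZ. To account for the constraints, define
$$\bar r^\sigma_{t,i}=\begin{cases}\min\{r^\sigma_{t,i},0\},&\theta^\sigma_{t,i}=\underline B,\\ \max\{r^\sigma_{t,i},0\},&\theta^\sigma_{t,i}=\overline B,\\ r^\sigma_{t,i},&\text{otherwise.}\end{cases}$$

**Lemma 3.** *For every $g\in N_\Theta(\theta)$ and every $(t,i)$, we have $\sum_\sigma p^\sigma_{t,i}|\bar r^\sigma_{t,i}|\le\|(\nabla l+g)_{t,i}\|_1$.*

Let $\mathcal G_t$ be the $\sigma$-field generated by $i_t,D_t,i_{t+1},D_{t+1},\dots$. A *window ending at $(k,j)$* is a sequence of events $A_1\subseteq\dots\subseteq A_k\subseteq\{i_k=j\}$ with $A_t\in\mathcal G_t$. For $\zeta:[T]\times\mathcal I\to[0,\infty)$, put $\|\zeta\|^2=\sum_t\mathbb E\,\zeta_t(i_t)^2$.

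The next lemma compares two policies in a single step, so errors do not compound across periods.

**Lemma 4.** *Run $\theta,\theta'\in\Theta$ on the same sample path, and let $\zeta_t(i)=\mathbb E[\,|y_t-y_t'|\mid i_t=i]$. For each $(k,j,\sigma)$ there is a window $(A_t^{k,j,\sigma})_{t\le k}$ ending at $(k,j)$, with $\sum_{t\le k}\mathbb P(A_t^{k,j,\sigma})\le2p^\sigma_{k,j}/\alpha$, such that*
$$l(\theta)-l(\theta')\le\sum_{k,j,\sigma}|\bar r^\sigma_{k,j}|\sum_{t\le k}\mathbb E\big[\zeta_t(i_t)\mathbf 1_{A_t^{k,j,\sigma}}\big]-\frac\mu2\|\zeta\|^2 .$$
*Here $p$ and $\bar r$ are evaluated at $\theta$.*

A maximal inequality controls all the windows at once.

**Lemma 5.** *For every $\zeta\ge0$ there is $\zeta^*\ge0$ with $\max\zeta^*\le\max\zeta$ and $\|\zeta^*\|\le2\|\zeta\|$ such that every window ending at any $(k,j)$ satisfies*
$$\sum_{t\le k}\mathbb E[\zeta_t(i_t)\mathbf 1_{A_t}]\le\zeta_k^*(j)\sum_{t\le k}\mathbb P(A_t).$$

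**Theorem 4.** *Under Assumption 1, every $\theta\in\Theta$ satisfies*
$$\operatorname{gap}(\theta)\le\frac{2B}{\alpha}\min_{g\in N_\Theta(\theta)}\|\nabla l(\theta)+g\|_1 .\tag{5}$$
*If $\mu>0$, then $l$ satisfies the PŁK condition on $\Theta$ with*
$$\mu_l=\frac{\mu\alpha^2\nu}{16m}.$$

*Proof.* Take $\theta'$ optimal and $g\in N_\Theta(\theta)$. Lemmas 3–5 give
$$\operatorname{gap}(\theta)\le\frac2\alpha\sum_{k,j}\zeta^*_k(j)\,\|(\nabla l+g)_{k,j}\|_1-\frac\mu2\|\zeta\|^2 .$$
Since $\zeta^*\le B$, this proves (5). Each block has $m$ coordinates, and $\sum_{k,j}\zeta_k^*(j)^2\le4\|\zeta\|^2/\nu$. By Cauchy–Schwarz,
$$\operatorname{gap}(\theta)\le\frac4\alpha\sqrt{\frac m\nu}\,R\,\|\zeta\|-\frac\mu2\|\zeta\|^2\le\frac{8mR^2}{\mu\alpha^2\nu}.\qquad∎$$

**Remark 1.** Both bounds are optimal up to absolute factors, for every $T$. Take the inventory model on $[0,B]$ with $c^-=0$ and $D_t\ge B$, so that the periods decouple. Let the chain be constant in time, with $\mathbb P(i_1=1)=\nu$. Give $x_1$ mass $\alpha$ on $[-1,0]$ and the remaining mass on $[0,\eta]$, and let $\eta\to0$. Set $\theta^-_{1,1}=0$ and choose all other thresholds optimally.

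- For $L_t(y)=\mu(y-B/2)^2/2$, we get $R=\nu\alpha\mu B/2$ and $\operatorname{gap}\to\nu\mu B^2/8$. No constant above $\mu\alpha^2\nu$ is possible.
- For $L_t(y)=-y$, the $\ell_1$ residual is $\nu\alpha$ and $\operatorname{gap}\to\nu B$. The factor $B/\alpha$ in (5) is necessary.

### 4.3. Sample Complexity

**Assumption 2.** The costs are $L_t(y|i)=\mathbb E[h_t(y-D_t)_++b_t(y-D_t)_-\mid i_t=i]$ with $0\le h_t,b_t\le\bar h$. The conditional densities of $x_1$ and $D_t$ are at most $L_D$.

A trajectory is a sample of $(x_1,i_1,D_1,\dots,i_T,D_T)$. Its pathwise gradient $\hat g(\theta)$ is computed without knowing the demand laws. Coordinate $(t,i,\sigma)$ vanishes unless $i_t=i$ and threshold $\sigma$ is hit in period $t$. In that case it equals
$$c^\sigma+\sum_{s=t}^{\tau-1}\big(h_s\mathbf 1\{x_{s+1}\ge0\}-b_s\mathbf 1\{x_{s+1}<0\}\big)-c^{\sigma'}.$$
Here $\tau$ is the next period in which a threshold is hit, and $\sigma'$ is that threshold. If there is no such period, then $\tau=T+1$ and the last term is omitted.

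Draw $N$ independent trajectories once, let $\hat g_N$ be the average of their pathwise gradients, and iterate
$$\theta^{n+1}=\operatorname{Proj}_\Theta\big(\theta^n-\hat g_N(\theta^n)/\Lambda\big).$$

**Theorem 5.** *Under Assumptions 1 and 2, there are constants $\Lambda$ and $C$, depending only on $\mu,\nu,\alpha,B,\bar h,L_D,c^\pm$, such that for all $\theta^0\in\Theta$ and $n\ge1$,*
$$\mathbb E\operatorname{gap}(\theta^n)\le\begin{cases}CT\,(n^{-1}+N^{-1/2}),&\mu=0,\\ CT\,(e^{-n/C}+N^{-1}),&\mu>0.\end{cases}$$
*Conversely, in each case there is a family of inventory models, with these parameters bounded by absolute constants, on which every rule that selects $\theta\in\Theta$ from $N$ trajectories has worst-case expected gap $\Omega(T/\sqrt N)$ and $\Omega(T/N)$, respectively.*

## 5. Conclusion

Under the CHZ conditions, the objective inherits the single-period PŁK constant near the optimum. The global constant loses a factor asymptotic to $\kappa^2/\pi^2$, and this loss is unavoidable. Convexity and monotonicity remove the loss in the inventory and cash balance models. We have not optimized the absolute factors in Theorem 4. Its proof uses the order on a one-dimensional inventory level, and multi-product systems remain open.

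## Appendix A. Omitted Proofs in Section 3

In the proofs of Theorems 1 and 2 we write $\mu=\mu_Q$ and $M=M_g$.

### A.1. Descent Estimate

*Proof of Lemma 1.* Let $d=\theta'-\theta$. The projection gives $-\Lambda d-\hat g\in N_\Theta(\theta')$. Hence $R(\theta')\le2\Lambda\|d\|_2+\varepsilon_g$ and $\langle\hat g,d\rangle\le-\Lambda\|d\|_2^2$. By smoothness,
$$l(\theta)-l(\theta')\ge\tfrac\Lambda2\|d\|_2^2-\varepsilon_g\|d\|_2\ge\tfrac\Lambda4\|d\|_2^2-\varepsilon_g^2/\Lambda .$$
Substitute this into $R(\theta')^2\le8\Lambda^2\|d\|_2^2+2\varepsilon_g^2$. ∎

### A.2. PŁK Condition in Policy Gradient Formulation

*Proof of Lemma 2.* If $R=0$, backward induction gives $S_1=0$. Let $R>0$. We have $2\mu\Delta_T\le Y_T^2$. For $k<T$ and any $a>0$, Cauchy–Schwarz gives
$$2\mu\Delta_k\le(Y_k^2+M^2a^2)(1+S_{k+1}^2/a^2).$$
The function $s\mapsto(1+s^2/a^2)^{-1}$ decreases on $[0,\infty)$. For $t\ge T-m$, it follows that
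$$2\mu a\arctan\frac{S_t}a=2\mu\sum_{k=t}^T\int_{S_{k+1}}^{S_k}\frac{ds}{1+s^2/a^2}\le\sum_{k=t}^T\frac{2\mu\Delta_k}{1+S_{k+1}^2/a^2}\le R^2+mM^2a^2 .$$
Put $w=\varrho/2<1/2$, and choose $a$ so that $mM^2a^2=R^2w/(1-w)$. Then
$$\arctan\frac{S_t}{a}\le\varphi:=\frac{R^2}{2\mu a(1-w)},\qquad\frac{4\varphi^2}{\pi^2}=\frac{\varrho^2}{4w(1-w)}=\frac w{1-w}<1 .$$
Becker and Stark (1978) proved that $\tan\varphi\le\varphi/(1-4\varphi^2/\pi^2)$ for $0<\varphi<\pi/2$. Therefore
$$S_t\le a\varphi\,\frac{1-w}{1-2w}=\frac{R^2}{2\mu(1-\varrho)}.\qquad∎$$

*Proof of Theorem 1.* By (3), (C1), and (C2), the hypothesis of Lemma 2 holds. Taking $m=T$ proves part 1.

For part 2, suppose $\operatorname{gap}>0$, so that $R>0$. Then
$$\frac1R\le\frac1{\sqrt{2\mu\operatorname{gap}}}+\frac1{R_c}.$$
This is immediate if $R\ge R_c$. Otherwise it follows from (2) and $\sqrt{1-R/R_c}\ge1-R/R_c$. Multiplying by $\sqrt{2\mu\operatorname{gap}}$ and using $\operatorname{gap}\le H$ proves part 2.

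For part 3, note that
$$X_t\le\|\nabla_t\Delta_t\|_2=\|\nabla_tl(\theta_{\le t},\theta^*_{>t})\|_2\le G,\tag{6}$$
so $\Delta_t\le G^2/(2\mu)$. Assume $R>0$ and put
$$\Gamma=\frac{2\mu\operatorname{gap}}{R^2},\qquad m_0=\Big(\frac{\pi\mu}{2MR}\Big)^2,\qquad b=\frac{2MG}{\pi\mu},\qquad d=\frac{\sqrt2}b .$$
Then $b^2m_0=G^2/R^2$ and $bT=2\kappa/\pi$. Let $0<m\le T$ with $m<m_0$. Apply Lemma 2 to the periods $t\ge T-m$, and (6) to the at most $T-m$ other periods. Since $(1-v)^{-1}\le2(1-v^2)^{-1}-1/2$ on $[0,1)$, we obtain
$$\Gamma\le\frac{2m_0}{m_0-m}-\frac12+(T-m)b^2m_0 .$$
There are three cases.

- If $m_0\le d$, then (6) alone gives $\Gamma\le Tb^2m_0\le\sqrt2\,bT$.
- If $d<m_0\le T+d$, take $m=m_0-d$. Then $\Gamma\le b^2m_0(T+2d-m_0)-\frac12\le(\kappa/\pi+\sqrt2)^2-\frac12$.
- If $m_0>T+d$, take $m=T$. Then $\Gamma\le\frac32+\sqrt2\,bT$.

Since $2\sqrt2<\pi$, each bound is at most $3/2+\kappa+\kappa^2/\pi^2$. ∎

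### A.3. Hard Instances

The next lemma realizes the extremal sequences for (3) and (4) in an MDP.

**Lemma 6.** *Let $\eta>0$ and $\bar X_1,\dots,\bar X_T>0$. Put $\bar\Delta_t=c\bar X_t^p$ and $\bar Y_t=(\bar X_t-M\sum_{k>t}\bar\Delta_k^\beta)_+$. There is a deterministic MDP with scalar states and actions that satisfies (4) and satisfies (C3) with $G=(1+\eta)\max_t\bar X_t$. It has a point with $\operatorname{gap}=\sum_t\bar\Delta_t$ and $R^2=\sum_t\bar Y_t^2$.*

*Proof.* Choose $\chi_t\in[0,1]$ with $\bar X_t-\chi_tM\sum_{k>t}\bar\Delta_k^\beta=\bar Y_t$, and put $d_t=2\bar\Delta_t/\bar X_t$. The states are $s\ge0$ with $s_1=0$, and the actions are $a_t\in[0,d_t]$. Set
$$s_{t+1}=s_t+\chi_t(d_t-a_t),\qquad C_t(s,a)=w_t(s)\bar\Delta_t\frac{a^2}{d_t^2},\qquad w_t(s)=1+\eta\tanh\frac{M\bar\Delta_t^{\beta-1}s}{\eta}.$$
The policies are $a_t=\theta_t\in[0,d_t]$. The zero policy is optimal and $V^*=0$. With $u_t=\theta_t/d_t\in[0,1]$, we thus have $\Delta_t=w_t\bar\Delta_tu_t^2$ and $X_t=\nabla_t\Delta_t=w_t\bar X_tu_t$.

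Since $w_t\ge1$ and $1\le p\le2$, we get $\Delta_t\le cX_t^p$. For $k>t$,
$$0\le-\nabla_t\Delta_k\le\chi_tM\bar\Delta_k^\beta u_k^2\le M\Delta_k^\beta .$$
This proves (4). It also shows that $-\bar X_t\le\nabla_tl\le(1+\eta)\bar X_t$.

At $\theta=(d_t)_t$, all states vanish. There $\Delta_t=\bar\Delta_t$, $\nabla_tl=\bar Y_t\ge0$, and $N_{\Theta_t}(\theta_t)=[0,\infty)$, so $Y_t=\bar Y_t$. ∎

*Proof of Theorem 2.* Fix $\eta,\lambda\in(0,1)$, and put
$$g=\frac{MG}{2\mu(1+\eta)},\qquad a=\frac{\pi/4+3\eta}{\lambda T}.$$
Thus $a\to0$ as $T\to\infty$. Define $x_1=\sqrt{\eta a}$, $z_j=\sum_{i\le j}x_i^2$, and
$$x_{j+1}=\begin{cases}z_j+a^2/z_j,&z_j<a/\eta,\\ \min\{z_j,g\},&z_j\ge a/\eta.\end{cases}$$
For small $a$, all $x_j\le g$. Apply Lemma 6 with $p=2$, $\beta=1$, $c=1/(2\mu)$, and $\bar X_{T+1-j}=2\mu x_j/M$. Then (C1)–(C3) hold. With $z_0=0$,
$$R^2=\frac{4\mu^2}{M^2}\sum_{j=1}^T(x_j-z_{j-1})_+^2,\qquad\operatorname{gap}=\frac{2\mu}{M^2}z_T .$$

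Let $J=\{j\ge1:z_j<a/\eta\}$ and $u_j=z_j/a$. We have $u_1=\eta$, and $u_{j+1}-u_j=a(u_j+1/u_j)^2=O(a)$ uniformly on $J$. Convergence of Riemann sums gives
$$a|J|\to\int_\eta^{1/\eta}\frac{u^2\,du}{(1+u^2)^2}\le\frac\pi4,\qquad\frac1a\sum_{j\in J}(x_{j+1}-z_j)^2\to\int_\eta^{1/\eta}\frac{du}{(1+u^2)^2}\le\frac\pi4 .$$
The first step contributes $\eta a$ to the sum in $R^2$, and the steps after $J$ contribute nothing.

After $J$, the quantity $1/z_j$ starts at or below $\eta/a$. It drops by at least $1/2$ per step while $z_j<\min\{1,g\}$. While $1\le z_j<g$, the value $z_j$ at least doubles in each step. Hence, for small $a$, we have $x_j=g$ for all $j>(\pi/4+3\eta)/a=\lambda T$. For large $T$ we conclude that
$$R^2\le\frac{(1+12\eta/\pi)^2}{\lambda}R_c^2,\qquad\operatorname{gap}\ge\frac{(1-\lambda)TG^2}{2\mu(1+\eta)^2}.$$
Take $\eta$ small. Choosing $\lambda$ close to $1$ proves part 1, and choosing $\lambda=1/2$ proves part 2. ∎

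### A.4. Weaker Assumptions

*Proof of Theorem 3.* For part 1, let $R\le R_0$. We show by backward induction that $X_t\le Y_t+R/\sqrt T$. If this holds for all $k>t$, then $\sum_{k>t}X_k^2\le4R^2$. Since $q\le2$, Hölder's inequality gives
$$\sum_{k>t}\|\nabla_t\Delta_k\|_2\le Mc^\beta\sum_{k>t}X_k^q\le Mc^\beta T^{1-q/2}(2R)^q\le R/\sqrt T,$$
and (3) completes the induction. Thus $\operatorname{gap}\le c\sum_tX_t^p\le cT^{1-p/2}(2R)^p$. If $R>R_0$ and (C3) holds, then (6) gives $\operatorname{gap}\le cTG^p\le cT(G/R_0)^pR^p$.

For part 2, let $\bar X_t=(G/2)(1+K)^{1-t}$ for $t<T$, and let $\bar X_T=\bar X_{T-1}/K$. Then $\bar X_t=K\sum_{k>t}\bar X_k$ for $t<T$. For large $T$, all terms are at most $G/2$, so
$$M\bar\Delta_k^\beta=Mc^\beta\bar X_k^q\ge K\bar X_k .$$
Hence $\bar Y_t=0$ for $t<T$. Lemma 6 with $\eta=1$ gives $R=\bar X_T$ and $\operatorname{gap}\ge c\bar X_1^p$. ∎

## Appendix B. Omitted Proofs in Section 4

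### B.1. Gradient Formulation

*Proof of Proposition 1.* Fix $\theta$. Almost surely, no $x_t$ equals a threshold, so the pattern of hits is locally constant in the parameters. A change in $\theta^\sigma_{t,i}$ shifts $y_t$ exactly when $i_t=i$ and threshold $\sigma$ is hit, at marginal transaction cost $c^\sigma$. The shift persists until the next hit, say of threshold $\sigma'$, where it is absorbed at marginal cost $-c^{\sigma'}$. The recursion for $v_t$ computes the conditional mean of these later effects. The cost along a path is Lipschitz in $\theta$ with a deterministic constant, so dominated convergence applies. ∎

Under Assumption 2, the same argument gives $\mathbb E\hat g(\theta)=\nabla l(\theta)$.

### B.2. Boundary Terms

Fix $(t,i)$, drop it from the notation, and put $n^\sigma=\bar r^\sigma-r^\sigma$. By definition, $n^\sigma$ lies in the normal cone of $[\underline B,\overline B]$ at $\theta^\sigma$. We claim that
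$$n^-\le0\le n^+\ \text{ if }\theta^-<\theta^+,\qquad n^-\le n^+\text{ and }\bar r^-\ge\bar r^+\ \text{ if }\theta^-=\theta^+.\tag{7}$$
The first case holds because $\theta^-<\overline B$ and $\theta^+>\underline B$. In the second case, $r^--r^+=c^--c^+\ge0$. At a fixed threshold, $\bar r$ is nondecreasing in $r$ and $n$ is nonincreasing in $r$, which proves (7).

*Proof of Lemma 3.* Let $d^\sigma=-\operatorname{sign}\bar r^\sigma$ on the $m$ free coordinates of the block. This direction respects the bounds $\underline B$ and $\overline B$. By (7), it also respects $\theta^-\le\theta^+$. Hence $\langle g,d\rangle\le0$, and
$$\sum_\sigma p^\sigma|\bar r^\sigma|=-\langle\nabla l,d\rangle\le-\langle\nabla l+g,d\rangle\le\|(\nabla l+g)_{t,i}\|_1 .$$
In the inventory model, the equality uses $p^+=0$. ∎

### B.3. Comparison of Two Policies

*Proof of Lemma 4.* Let $z_t=y_t-y_t'$ and $z_0=0$, so that $a_t-a_t'=z_t-z_{t-1}$. Let $\mathcal F_t$ be generated by $x_1,i_1,D_1,\dots,D_{t-1},i_t$. For $x\in[-\infty,\infty]$ and $k\ge t$, let $x_k^{t,x}$ be the level in period $k$ when $\theta$ is started from $x$ in period $t$. This level is nondecreasing in $x$ and $\mathcal G_t$-measurable. Write
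$$(\mathcal P_tf)(x,i)=\mathbb E[f(\pi_t(x,i)-D_t,i_{t+1})\mid i_t=i].$$

**Step 1: A monotone costate.** Starting from $\lambda_{T+1}=0$, define
$$\xi_t(x,i)=L_t'(\pi_t(x,i)|i)+\sum_\sigma n^\sigma_{t,i}\mathbf 1\{x\in H^\sigma_{t,i}\},\qquad\lambda_t=\xi_t+\mathcal P_t\lambda_{t+1}.$$
By convexity and (7), $\xi_t$ is nondecreasing in $x$. By induction, so is $\lambda_t$. Moreover, $\lambda_t$ is constant on each $H^\sigma_{t,i}$.

Because $n^\sigma_{t,i}$ is a normal vector,
$$L_t(y_t|i_t)-L_t(y_t'|i_t)\le\xi_t(x_t,i_t)z_t-\tfrac\mu2z_t^2 .$$
Since $z_t$ is $\mathcal F_t$-measurable, summation by parts gives
$$\sum_t\mathbb E[\xi_t(x_t,i_t)z_t]=\sum_t\mathbb E[\lambda_t(x_t,i_t)(a_t-a_t')].$$
The policy $\theta$ orders only on $H^-$ and returns only on $H^+$. Monotonicity of $\lambda_t$ therefore gives
$$\lambda_t(x_t,i_t)(a_t-a_t')\le\lambda_t(-\infty,i_t)\big[(a_t)_+-(a_t')_+\big]-\lambda_t(\infty,i_t)\big[(a_t)_--(a_t')_-\big].$$

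Choose an $\mathcal F_t$-measurable $\chi_t\in[0,1]$ with $(a_t)_+-(a_t')_+=\chi_t(a_t-a_t')$. In the inventory model, take $\chi_t=1$. Then $(a_t')_--(a_t)_-=(1-\chi_t)(a_t-a_t')$. Put $w_t=\lambda_t-v_t$, which equals $\lambda_t+c^\sigma$ on $H^\sigma_{t,i}$. Adding the transaction costs and using $\sum_t\mathbb Ez_t^2\ge\|\zeta\|^2$, we obtain
$$l(\theta)-l(\theta')+\frac\mu2\|\zeta\|^2\le\sum_t\mathbb E\Big[\big(\chi_tw_t(-\infty,i_t)+(1-\chi_t)w_t(\infty,i_t)\big)(z_t-z_{t-1})\Big].\tag{8}$$

**Step 2: Expansion in the residuals.** The definition of $v_t$ can be written as
$$v_t=L_t'(\pi_t)+\mathcal P_tv_{t+1}-\sum_\sigma r^\sigma_{t,i}\mathbf 1_{H^\sigma_{t,i}}.$$
Hence $w_t=\mathcal P_tw_{t+1}+\sum_\sigma\bar r^\sigma_{t,i}\mathbf 1_{H^\sigma_{t,i}}$. Iterating gives
$$w_t=\sum_{k\ge t}\sum_{j,\sigma}\bar r^\sigma_{k,j}u_t^{k,j,\sigma},\qquad u_t^{k,j,\sigma}(x,i)=\mathbb P(i_k=j,\ x_k^{t,x}\in H^\sigma_{k,j}\mid i_t=i).$$
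Fix $(k,j,\sigma)$ and drop the superscript. Put $U_t=\chi_tu_t(-\infty,i_t)+(1-\chi_t)u_t(\infty,i_t)$ for $t\le k$, and $U_{k+1}=0$. The coefficient of $\bar r^\sigma_{k,j}$ in (8) is
$$\sum_{t\le k}\mathbb E\big[z_t\big(U_t-\mathbb E[U_{t+1}\mid\mathcal F_t]\big)\big].\tag{9}$$

In the inventory model with $\sigma=+$, all $U_t$ vanish, and we take the empty window. In all other cases we compare the lowest and highest starting levels, as in monotone coupling from the past (Propp and Wilson 1996). Define
$$E_t=\{i_k=j,\ x_k^{t,-\infty}\le\theta^\sigma_{k,j}<x_k^{t,\infty}\}\in\mathcal G_t .$$
Monotonicity gives $E_1\subseteq\dots\subseteq E_k=\{i_k=j\}$. Set $A_t=E_{\min\{t+1,k\}}$, which is a window ending at $(k,j)$.

Let $t<k$. The functions $u_{t+1}(\cdot,i)$ are monotone, all in the same direction, and $u_t=\mathcal P_tu_{t+1}$. So both $U_t$ and $\mathbb E[U_{t+1}\mid\mathcal F_t]$ lie between the two numbers $\mathbb E[u_{t+1}(\pm\infty,i_{t+1})\mid i_t]$. These numbers differ by $\mathbb P(A_t\mid i_t)$. For $t=k$, we have $0\le U_k\le\mathbf 1_{A_k}$. The absolute value of (9) is therefore at most
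$$\sum_{t\le k}\mathbb E\big[|z_t|\,\mathbb P(A_t\mid i_t)\big]=\sum_{t\le k}\mathbb E[\zeta_t(i_t)\mathbf 1_{A_t}].$$

**Step 3: Size of the window.** For $\sigma=-$, let $Z_1=\{x_1\le\underline B\}$ and $Z_t=\{D_{t-1}\ge B\}$ for $t\ge2$. For $\sigma=+$, let $Z_1=\{x_1>\overline B\}$ and $Z_t=\{D_{t-1}<-B\}$. In both cases, $\mathbb P(Z_t\mid\mathcal G_t)\ge\alpha$.

On $Z_t$, the actual path hits threshold $\sigma$ in period $t$. From then on it agrees with the path started in period $t$ from $-\infty$ if $\sigma=-$, and from $\infty$ if $\sigma=+$. Hence
$$Z_t\cap E_t\subseteq\{i_k=j,\ x_k\in H^\sigma_{k,j}\}.$$
If $t<t'\le k$ and $Z_{t'}$ occurs, both extreme paths started in period $t$ hit threshold $\sigma$ in period $t'$. They then lie on the same side of $\theta^\sigma_{k,j}$ in period $k$, so $E_t$ fails. The events $Z_t\cap E_t$ are thus disjoint, and $\alpha\sum_{t\le k}\mathbb P(E_t)\le p^\sigma_{k,j}$. Finally, $\sum_{t\le k}\mathbb P(A_t)\le2\sum_{t\le k}\mathbb P(E_t)$. ∎

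### B.4. Maximal Inequality

The function $\zeta^*$ below is the Gittins index of the time-reversed chain (Whittle 1980). We bound its norm by adapting Garsia's (1965) proof of the maximal ergodic theorem.

*Proof of Lemma 5.* For $\lambda\ge0$, let $f_0=0$ and
$$f_t(i)=\big(\zeta_t(i)-\lambda+\mathbb E[f_{t-1}(i_{t-1})\mid i_t=i]\big)_+ .$$
This is continuous and nonincreasing in $\lambda$, and it vanishes for $\lambda\ge\max\zeta$. Let $\zeta_t^*(i)$ be the least $\lambda\ge0$ with $f_t(i)=0$. Then $\zeta^*\le\max\zeta$. Below, a function with subscript $t$ is evaluated at $i_t$.

Take a window ending at $(k,j)$, and put $A_0=\emptyset$. Given $i_t$, the state $i_{t-1}$ is independent of $\mathcal G_t$. Therefore
$$\mathbb E[(\zeta_t-\lambda)\mathbf 1_{A_t}]\le\mathbb E[(f_t-f_{t-1})\mathbf 1_{A_t}]\le\mathbb E[f_t\mathbf 1_{A_t}]-\mathbb E[f_{t-1}\mathbf 1_{A_{t-1}}].$$
The sum over $t\le k$ is at most $f_k(j)\mathbb P(A_k)$, which vanishes at $\lambda=\zeta_k^*(j)$. This proves the window inequality.

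Next, $\{\zeta^*_t>\lambda\}=\{f_t>0\}$, and on this event the positive part is inactive. Hence
$$\sum_t\mathbb E\big[(\zeta_t-\lambda)\mathbf 1\{\zeta_t^*>\lambda\}\big]\ge\sum_t(\mathbb Ef_t-\mathbb Ef_{t-1})\ge0 .$$
Integrating over $\lambda\ge0$ gives $\frac12\|\zeta^*\|^2\le\sum_t\mathbb E[\zeta_t\zeta_t^*]\le\|\zeta\|\,\|\zeta^*\|$. ∎

### B.5. Smoothness and Uniform Convergence

From now on, $C$ denotes constants with the dependence allowed in Theorem 5. Note that $|\mathcal I|\le1/\nu$. We may assume $\alpha\le1/2$.

**Lemma 7.** *Under Assumptions 1 and 2, $\nabla l$ is $\Lambda$-Lipschitz with $\Lambda\le C$. Moreover, $\varepsilon_g:=\sup_\theta\|\hat g_N(\theta)-\nabla l(\theta)\|_2$ satisfies $\mathbb E\varepsilon_g^2\le CT/N$, in outer expectation.*

*Proof.* **Step 1: Oscillation of one block.** Fix $t$. Call $s\in\{2,\dots,T\}$ a reset if $D_{s-1}\ge B$. At a reset, every policy hits its lower threshold. Let $t_0$ be the last reset at or before $t$, or $1$ if there is none. Let $t_1$ be the first reset after $t$, or $T+1$ if there is none. With $\ell=t_1-t_0$, the period-$t$ block satisfies $\|\hat g_t(\theta)\|_1\le C\ell$ for all $\theta$, and $\mathbb E\ell^2\le C$.

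Fix $\theta$ and numbers $\delta_s\ge0$. Consider all $\theta'\in\Theta$ with $\|\theta_s'-\theta_s\|_\infty\le\delta_s$ for every $s$. Put $d=\max_{t_0\le s<t_1}\delta_s$. By induction, $|y_s-y_s'|\le d$ for $t_0\le s<t_1$.

Consequently, $\hat g_t(\theta')=\hat g_t(\theta)$ unless, for some $s\in[t_0,t_1]$, the level $x_s$ lies within $2d$ of $0$ or of a threshold $\theta^\pm_{s,i_s}$. Let $O_t=2C\ell$ on this event and $O_t=0$ elsewhere. Then $O_t$ bounds $\|\hat g_t(\theta')-\hat g_t(\theta)\|_1$ for all such $\theta'$ simultaneously.

Fix the values of $t_0$, $t_1$, and $s$. Condition on the chain, and reveal $x_1$ and the demands in order. The event concerning $x_s$ has conditional probability at most $12L_Dd$. At least $\ell-2$ periods other than $s$ must fail to be resets. The joint probability is thus at most $12L_Dd\,(1-\alpha)^{\ell-2}$.

At most $\ell$ intervals $[t_0,t_1)$ of length $\ell$ contain $t$, and $d\le\sum_{t_0\le s<t_1}\delta_s$. With $\gamma=1-\alpha/2$, we get
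$$\mathbb E[O_t+O_t^2]\le C\sum_s\delta_s\sum_{\ell>|s-t|}\ell^4(1-\alpha)^{\ell-2}\le C\sum_s\gamma^{|s-t|}\delta_s .\tag{10}$$

**Step 2: Smoothness.** Take $\delta_s=\|\theta_s-\theta_s'\|_\infty$. Since $\hat g$ is unbiased, (10) bounds $\|\nabla_tl(\theta)-\nabla_tl(\theta')\|_2$. Young's convolution inequality then gives $\Lambda\le C$.

**Step 3: Uniform convergence.** We use the following consequence of van der Vaart and Wellner (1996, Theorems 2.14.2 and 2.14.5). Suppose a function class has envelope $F$ and is covered by $\mathcal N(u)$ brackets of $L^2$ size $u$. Then the largest deviation of its $N$-sample means from their expectations has second moment at most
$$\frac{C_0}N\Big(\int_0^{\|F\|_{L^2}}\sqrt{1+\log\mathcal N(u)}\,du\Big)^2,$$
where $C_0$ is an absolute constant.

For $\eta\in(0,1]$, take $\delta_s=\eta\gamma^{-|s-t|/2}$. Cut each coordinate of period $s$ into $\lceil B/\delta_s\rceil$ equal intervals. The logarithm of the number of product cells is at most $C(1+\log^2(1/\eta))$.

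Pick one $\theta\in\Theta$ in each cell that meets $\Theta$. For each coordinate of the block, the corresponding brackets $\hat g_t(\theta)\pm O_t$ cover the class. By (10), they have $L^2$ size at most $C\sqrt\eta$. The entropy integral is therefore at most $C$. Summing over the $m|\mathcal I|T$ coordinates completes the proof. ∎

### B.6. Sample Complexity

*Proof of Theorem 5.* **Upper bounds.** Write $\delta_n=\operatorname{gap}(\theta^n)$. By (5) and Step 1 of Lemma 7, $\delta_0\le CT$. Lemma 1 gives, for every realization of the sample,
$$R(\theta^{n+1})^2\le32\Lambda(\delta_n-\delta_{n+1})+34\varepsilon_g^2 .$$

If $\mu>0$, the left side is at least $2\mu_l\delta_{n+1}$ by Theorem 4. Hence
$$\delta_n\le\Big(1+\frac{\mu_l}{16\Lambda}\Big)^{-n}\delta_0+\frac{17\varepsilon_g^2}{\mu_l},$$
and Lemma 7 gives the claim.

If $\mu=0$, then (5) gives $R^2\ge\operatorname{gap}^2/A$ with $A=4B^2m|\mathcal I|T/\alpha^2$. Put $u_n=(\delta_n-\sqrt{34A}\,\varepsilon_g)_+$. Then
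$$u_{n+1}+\frac{u_{n+1}^2}{32\Lambda A}\le u_n .$$
While $u_{n+1}>0$, this implies $1/u_{n+1}-1/u_n\ge1/(32\Lambda A+\delta_0)$. Therefore
$$\delta_n\le\frac{32\Lambda A+\delta_0}n+\sqrt{34A}\,\varepsilon_g,$$
and Lemma 7 again gives the claim.

**Lower bounds.** We use Assouad's method (Tsybakov 2009). Take the inventory model on $[0,1]$ with one state, $c^-=0$, $b_t=b$, $h_t=1-b$, and $x_1$ uniform on $[-1,0]$. Let $\delta=1/(16\sqrt N)$ and $\omega\in\{-1,1\}^T$. With probability $q_t=1/4+\omega_t\delta$, the demand $D_t$ is uniform on $[0,w]$. Otherwise it is uniform on $[1,2]$. The values of $w$ and $b$ are chosen below, and both assumptions then hold with $\alpha=1/2$ and $L_D=1$.

Let $f_t(y)$ be the optimal cost from period $t$ onward after ordering up to $y\in[0,1]$. It is convex, and with $f_{T+1}=0$,
$$f_t'(y)=\mathbb P(D_t\le y)-b+\mathbb E\big[(f'_{t+1}(y-D_t))_+\mathbf 1\{D_t\le y\}\big].$$
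Since $\mathbb P(x_t\le0)\ge1/2$, identity (1) gives
$$\operatorname{gap}(\theta)\ge\frac12\sum_t\big(f_t(\theta_t)-\min f_t\big).$$
Flipping $\omega_t$ leaves $f_{t+1}$ unchanged. We find $s>0$ such that, for every $\theta_t$, the two values of the excess $f_t(\theta_t)-\min f_t$ sum to at least $s$.

- *Convex case: $w=1/3$ and $b=1/4$.* Induction gives $f_t'\le2\delta$. If $\omega_t=-1$, then $f_t'\le-\delta/2$ on $[0,1]$. If $\omega_t=1$, then $f_t'\ge\delta$ on $[1/3,1]$. Comparing $\theta_t$ with $2/3$ gives $s=\delta/6$.
- *Strongly convex case: $w=1$ and $b=1/8$.* Here $\mu=3/16$ and $f_t'=q_t\Phi-1/8$, where $\Phi(y)=y+\int_0^y(f'_{t+1})_+$. Induction gives $f_t'\le1$, so $1\le\Phi'\le2$. The minimizer solves $\Phi=1/(8q_t)\in[2/5,2/3]$. Flipping $\omega_t$ changes this value by at least $4\delta$ and so moves the minimizer by at least $2\delta$. Thus $s=3\delta^2/32$.

Flipping one sign changes the law of the sample by Kullback–Leibler divergence at most $27N\delta^2$. By Pinsker's inequality, the total variation distance is at most $1/2$. For any selection rule, the two expected excesses therefore sum to at least $s/2$. Averaging over $\omega$ gives an expected gap of at least $Ts/8$. This has order $T/\sqrt N$ in the convex case and $T/N$ in the strongly convex case. ∎
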